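\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{THM}{Theorem}[section]
\newtheorem{LMA}[THM]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\KL}{\mathrm{KL}}

\begin{document}

\title{The sharp constant for disjoint connected dominating sets\\ in highly connected graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A set of vertices of a graph is a {\em connected dominating set} if it induces a connected subgraph and every other vertex has a neighbor in it. The {\em connected domatic number} is the largest number of pairwise disjoint connected dominating sets. We determine the smallest connected domatic number of a $k$-connected graph on $n$ vertices asymptotically: it is $(1+o(1))k/\ln n$ whenever $k=\omega(\ln^2 n)$ and $k=o(n)$.
\end{abstract}

\section{Introduction}

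A {\em connected dominating set} ({\em CDS}) of a graph is a set of vertices that induces a connected subgraph and contains a neighbor of every vertex outside it. The {\em connected domatic number}~\cite{HL} is the largest number of pairwise disjoint CDSs. Every CDS meets every vertex cut, so this number is at most the connectivity of a non-complete graph~\cite{Z}. The converse question is the vertex analogue of packing edge-disjoint spanning trees: how many disjoint CDSs does connectivity $k$ guarantee? Let $f(n,k)$ be the minimum connected domatic number of a $k$-connected graph on $n$ vertices.

\medskip\noindent
\textbf{Previous Results and Our Results.}~~~
Feige et al.~\cite{FHKS} showed that minimum degree $k$ guarantees $(1-o(1))k/\ln n$ disjoint dominating sets, which need not be connected. Censor-Hillel, Ghaffari and Kuhn~\cite{CGK} proved $f(n,k)=\Omega(k/\log^5 n)$ and $f(n,k)=O(k/\log n+1)$. They also found fractional packings of size $\Omega(k/\log n)$. Censor-Hillel et al.~\cite{CGGHK} improved the lower bound to $\Omega(k/\log^2 n)$. Dragani\'c and Krivelevich~\cite{DK} obtained the sharp value $(1-o(1))d/\ln d$ for pseudorandom $d$-regular graphs. They asked whether the upper bound of~\cite{CGK} can be matched in general graphs, at least for large $k$.

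We answer this question for $k=\omega(\ln^2 n)$ and determine the leading constant. It is the same as for dominating sets that need not be connected.

\begin{THM}\label{THM}
For every $\eps>0$ there is $C$ with the following property. If $C\ln^2 n\le k<n$, then
\[
f(n,k)\ge(1-\eps)\frac{k}{\ln n}.
\]
If moreover $k\le n/C$, then $f(n,k)\le(1+\eps)k/\ln n$.
\end{THM}

The theorem does not cover $k=O(\log^2 n)$, where the bound of~\cite{CGGHK} is a constant. The proof uses Brouwer's fixed point theorem and does not give an efficient algorithm.

\medskip\noindent
\textbf{Our Ideas.}~~~
Goto and Kobayashi~\cite{GK} determined the connected domination number of grids by a routine that brings a CDS into a regular form. That form consists of {\em dominators} and connectors. Their routine works because certain vertices are {\em mobile}: they can be exchanged for others without harming domination. We apply this idea to many CDSs at once. Our routine fixes the dominators of all the sets and leaves their connectors mobile. The connectors are placed only at the end, by exchanges between the sets.

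The constant $1$ raises a new difficulty. Domination alone can use almost every vertex, and a vertex that one set needs as a dominator may be needed by another as a connector. We give each vertex a {\em price} $n^{b}$, make it a dominator with probability about $b$, and otherwise leave it mobile. A part of the graph whose connectors are expensive has few mobiles, but there are few such parts. These two effects balance. The remaining failures are rare, and a small shared reserve repairs them.

Several tools come from elsewhere. Reducing a graph while preserving element connectivity and then sampling it is due to Cheriyan and Salavatipour~\cite{CS}. Connecting a dominating set by paths with at most two inner vertices is as in~\cite{CGK}. Lemma~\ref{thin} combines the decay argument of~\cite{CCV} with the sprinkling argument of~\cite{ACCFR}. The selection in Step~5 follows~\cite{NI}, and the entropy argument in Lemma~\ref{share} follows~\cite{GLSS}.

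\medskip\noindent
\textbf{Related Results.}~~~
A connected graph of minimum degree $k$ has one CDS of size $(1+o(1))n\ln k/k$; see Alon~\cite{A}. Planar graphs have connected domatic number at most four~\cite{HR}. Disjoint CDSs yield broadcast schemes~\cite{CGK}, independent spanning trees~\cite{DK} and connected partitions with prescribed sizes~\cite{NSVZ}.

\section{Notation and Definitions}

Throughout, $G=(V,E)$ has $n$ vertices and $\ell=\ln n$. For $Y\subseteq V$, let $N(Y)$ be the set of vertices outside $Y$ with a neighbor in $Y$, and let $N[Y]=Y\cup N(Y)$.

A {\em side} of a finite set $T$ is a nonempty proper subset $U$. A set {\em crosses} $U$ if it meets both $U$ and $T\setminus U$. A side {\em respects} a partition if it is a union of parts. For a function $\phi$ on subsets of $T$, define:
\begin{itemize}
\item $g(\phi,\lambda)$, the maximum number of pairwise disjoint sides with $\phi<\lambda$;
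\item $\cP(\phi,\lambda)$, the partition of $T$ in which two elements lie in the same part if and only if no side with $\phi<\lambda$ separates them.
\end{itemize}

Let $D$ be a dominating set. The components of $G[D]$ are its {\em terminals}, and $T$ is the set of terminals. For $L\subseteq V$ and $U\subseteq T$, let $c_L(U)$ be the minimum number of vertices of $L\setminus D$ whose removal separates $U$ from $T\setminus U$ in $G[D\cup L]$.

The function $c_L$ is symmetric and submodular. Indeed, view each vertex of $L\setminus D$ as a hyperedge consisting of its adjacent terminals and its incident edges in $G[L\setminus D]$. Then $c_L$ is the cut function of this hypergraph, minimized over the placement of those edges.

We use the following known results.
\begin{itemize}
\item[(T1)] \cite{HO,CK} In a graph with designated terminals, the {\em element connectivity} of two terminals is the maximum number of paths between them that share no edge and no non-terminal. For every edge between non-terminals, either deleting it or contracting it preserves the element connectivity of all pairs of terminals.
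\item[(T2)] \cite{GR} For a symmetric submodular $\phi$ there is a tree on $T$ such that, for any two elements, the minimum of $\phi$ over sides separating them is attained by a side obtained by deleting one tree edge.
\item[(T3)] \cite{Ed} The largest common independent set of two matroids on $F$ has size $\min_{F'\subseteq F}(r_1(F')+r_2(F\setminus F'))$.
\item[(T4)] \cite{CLL} If $\sigma$ is a uniformly random permutation and $f_i\ge0$, then $\E\prod_if_i(\sigma(i))\le\prod_i(\E f_i(\sigma(i))^2)^{1/2}$.
\item[(T5)] (Shearer's lemma; see \cite{GLSS}) Let $\pi$ be a product measure and $\nu$ any probability measure on the same space. If a random set $J$ contains each coordinate with probability at most $\rho$, then $\E\,\KL(\nu_J\|\pi_J)\le\rho\,\KL(\nu\|\pi)$. Here $\KL$ is relative entropy and $\nu_J,\pi_J$ are marginals.
\end{itemize}

\section{Upper Bounds}

The example is of the same kind as that of~\cite{CGK}. We include it to obtain the constant.

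\begin{LMA}\label{upper}
Let $0<\eps<1/100$, let $n$ be large, and let $\ell/\eps\le k\le\eps n/4$. Then $f(n,k)\le k/((1-3\eps)\ell)$.
\end{LMA}
\begin{proof}
Take a clique $K$ on $h=\lceil k/\eps\rceil\le n/2$ vertices. Join each of $n-h$ further vertices to an independent uniformly random $k$-subset of $K$. The graph is $k$-connected.

Let $s=\lfloor(1-3\eps)h\ell/k\rfloor\le\eps h$. A fixed $s$-subset of $K$ misses a random $k$-subset with probability
\[
\prod_{i=0}^{s-1}\Bigl(1-\frac{k}{h-i}\Bigr)\ge\exp\Bigl(-\frac{sk}{h-s-k}\Bigr)\ge n^{\eps-1}.
\]
So the probability that some $s$-subset meets all $n-h$ neighborhoods is at most $n^s\exp(-n^\eps/2)<1$. Fix a graph in which none does. A CDS has at least two vertices or lies in $K$, so it meets all these neighborhoods. It therefore has more than $s$ vertices in $K$, and there are at most $h/(s+1)$ disjoint CDSs.
\end{proof}

\section{Lower Bounds}

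\subsection{Regularity}

A family $(S_i,\Gamma_i)$, $i=1,\dots,t$, is {\em $m$-regular} if it satisfies the following conditions.
\begin{itemize}
\item[(R1)] $S_1,\dots,S_t$ are pairwise disjoint dominating sets. Their vertices are the {\em dominators}.
\item[(R2)] $\Gamma_i$ is a multigraph on the components of $G[S_i]$ in which every side is crossed by at least $m$ edges. Each edge is labelled by a {\em mobile}: a vertex that is not a dominator and is adjacent to both end components.
\item[(R3)] Each mobile labels at most $m/2$ edges of $\Gamma_1,\dots,\Gamma_t$ in total.
\end{itemize}

\subsection{Overview of the Lower Bound Proof}

Fix $0<\eps<1/100$. Choose constants $\alpha,\eta,\delta,1/C$ in this order, each sufficiently small in terms of $\eps$ and the earlier ones. Let $G$ be $k$-connected with $k\ge C\ell^2$, which forces $n$ to be large. Put
\[
t=\lfloor(1-10\eps)k/\ell\rfloor,\quad t^*=\lfloor\delta t\rfloor,\quad\kappa=\lfloor\eps k/4\rfloor,\quad d=\lceil5/\eps\rceil,
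\]
\[
R=\lceil640/\alpha^2\rceil,\quad\gamma=1/R,\quad m_1=\eps^2\ell,\quad m_2=\alpha^2\ell/128,\quad q_i=\lceil\kappa/m_i\rceil.
\]

The routine of Sec.~\ref{routine} builds $t$ {\em classes}. Each class takes a random sample and then requests further vertices from a reserve. Lemma~\ref{count} shows that few requests are needed. Lemma~\ref{price} finds prices for which every vertex is rarely requested. Lemma~\ref{share} deduces that the reserve can be shared, which gives (R1). Lemmas~\ref{conn} and~\ref{load} give (R2) and (R3), and Lemma~\ref{exchange} turns a regular family into disjoint CDSs. Together they prove the following lemma.

\begin{LMA}\label{lower}
$G$ has $t$ pairwise disjoint CDSs.
\end{LMA}

Theorem~\ref{THM} follows from Lemmas~\ref{upper} and~\ref{lower} by rescaling $\eps$.

\subsection{Regularization Routine}\label{routine}

A {\em price vector} is $w\in[1,n]^V$ with $\sum_vw_v\le kn$. Write $w_v=n^{b_v}$.

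\medskip\noindent
{\bf Coins.} Each vertex $v$ has six independent coins. Coin~$0$ is on with probability $(b_v+\eps)/(1+2\eps)$. Coins $1,2,3$ are on with probability $\alpha$, and coins $4,5$ with probability $\eta$. The {\em type} of $v$ is the largest index of a coin that is on, if there is one. A vertex is {\em free} unless its type is $0$, $1$, $2$ or $4$.

\medskip\noindent
{\bf Rounds.} There are four rounds, named $0,1,2,4$. Let $n_0=n_2=t$ and $n_1=n_4=t^*$. In round $r$, each class {\em applies} for some vertices. The applicants for $v$ are numbered $1,2,\dots$, and then $v$ gets a fresh uniform ticket from $\{1,\dots,n_r\}$. The applicant with that number {\em draws} $v$. An applicant whose number exceeds $n_r$ draws $v$ independently with probability $1/n_r$; we call this an {\em overflow}. A class {\em receives} $v$ if it draws $v$ in round $r$ and $v$ has type $r$. An application in round $1$ or $4$ is a {\em request}.

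\medskip\noindent
{\bf Cores.} Let $H\subseteq V$ and $L=V\setminus H$. A vertex of $L$ is {\em pendant} if it has at most $4\kappa$ neighbors in $L$. A {\em core} is a set $X\subseteq L$ with a list of $\lceil(1-\eps)k\rceil$ {\em pairs} $(y,z)$ of adjacent vertices $y\in X$, $z\in H$. We require that the vertices $z$ are distinct, that each $y$ occurs at most $d$ times, and that each $y$ has more than $2\kappa$ neighbors in $X$.

\medskip\noindent
{\bf Links and stars.} Let $D$ be a dominating set. For each $v\notin D$ fix an adjacent terminal $h(v)$. A {\em link at $y$} is a set of terminals associated with the vertex $y$; our links will become connected when $y$ is added to the class. Given a rooted forest in $G-D$, the {\em star} with center $z$ consists of the following links:
\begin{itemize}
\item one link at $z$, containing all terminals adjacent to $z$;
\item for each child $y$ of $z$, the link $\{h(y),h(z)\}$ at $y$.
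\end{itemize}
A star {\em crosses} a side if the union of its links does. All its links contain $h(z)$, so in that case one of its links crosses the side.

\medskip
All classes run the following routine simultaneously. Unspecified choices are made by fixed rules that depend on $w$ only through the sets $H_j$.

\medskip\hrule\smallskip
\noindent{\sc Regularization Routine} (for one class)
\smallskip\hrule\smallskip

\noindent{\bf Initialization:} Choose a private uniform $\theta\in[0,1)$. Let $\beta_0=0$ and $\beta_j=(j-\theta)/R$ for $1\le j\le R$. Let $H_j=\{v:b_v\ge\beta_j\}$, $H_{R+1}=\emptyset$ and $L_j=V\setminus H_j$. For $1\le j\le R$, take a family of disjoint cores for $H_j$ (guaranteed in Lemma~\ref{cores}).

\smallskip\noindent{\bf Step 1 (round 0):} Apply for all vertices. Let $A$ be the set received.

\smallskip\noindent{\bf Step 2 (round 1):} Request the following {\em bundles}.
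\begin{itemize}
\item[(a)] For each $v$ with no neighbor in $A$, take the largest $j$ such that $v$ has fewer than $\kappa$ neighbors in $L_j$. Request $\kappa$ neighbors of $v$ in $L_{j+1}$. This bundle has {\em index} $j$.
\item[(b)] For each pair $(y,z)$ of a core $X$ such that $z\in A$ and $y$ has no neighbor in $A\cap X$, request $\kappa$ neighbors of $y$ in $X$.
\end{itemize}
Let $D$ be the set received so far. If some bundle misses $D$, {\em abort}. Otherwise every vertex has a neighbor in $D$.

\smallskip\noindent{\bf Step 3:} Consider each $y$ whose coin~$0$ is off and which occurs in a pair $(y,z)$ with $z\in A$. Make one {\em first link} at $y$. For every such pair, with core $X$, it contains the terminal of $z$ and a terminal containing a neighbor of $y$ in $X$. Let $e_1(U)$ count the first links crossing $U$, and put $\phi_j=c_{L_j}+q_1e_1$.

\smallskip\noindent{\bf Step 4 (round 2):} Take the forest of Lemma~\ref{stars} for $L=V$ and $\mathcal E=\emptyset$. Apply for all vertices. From each star whose center is received, retain the links at those vertices that have been received or have coin~$3$ on. These are the {\em second links}. Let $e_2(U)$ count those crossing $U$, and put $\psi_j=\phi_j+q_2e_2$ and $\cP_j=\cP(\psi_j,\kappa/4)$.

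\smallskip\noindent{\bf Step 5 (round 4):} For each $0\le j\le R$, take the forest of Lemma~\ref{stars} for $L=L_{j+1}$, with $\mathcal E$ consisting of $q_1$ copies of each first link and $q_2$ copies of each second link. Repeat $\kappa$ times: among the unselected stars of this forest, select a minimal set that merges the parts of $\cP_j$ into the same components as all of them do. At most $\kappa(|\cP_j|-1)$ stars are selected.

Request the centers of all selected stars. Such a center is {\em active} if it is drawn in round~$4$ and has been received in round $2$ or $4$. The links of the selected stars with active centers are the {\em third links}.

\smallskip\noindent{\bf Output:} Let $S$ be the set of all received vertices. For each free $y$, take the components of $G[S]$ that contain a terminal of a link at $y$. Join them by a tree whose edges are labelled $y$. Let $\Gamma$ consist of all these edges.
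\smallskip\hrule\medskip

By construction, every terminal of a first, second or third link at $y$ lies in a component of $G[S]$ that contains $y$ or is adjacent to $y$.

\subsection{Regularity Property}

\begin{LMA}\label{exchange}
If $G$ has an $m$-regular family of size $t$ for some $m>0$, then it has $t$ disjoint CDSs.
\end{LMA}
\begin{proof}
Consider sets of edges that form a forest in each $\Gamma_i$ and have distinct labels. These are the common independent sets of two matroids. Edmonds' algorithm enlarges such a set by exchanging mobiles along a chain of classes, while the dominators stay fixed. By (T3), it reaches a spanning tree of every $\Gamma_i$ provided that
\[
\sum_i(a_i-1)\le|Y|
\]
for every set $Y$ of mobiles. Here $a_i$ is the number of components of $\Gamma_i$ after the edges with labels in $Y$ are deleted.

If $a_i\ge2$, then by (R2) at least $ma_i/2$ edges were deleted from $\Gamma_i$. By (R3), at most $m|Y|/2$ edges were deleted in total. So the inequality holds. Adding to $S_i$ the labels of its spanning tree gives disjoint CDSs.
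\end{proof}

\subsection{Routine Feasibility}

We begin with the two structures used by the routine.

\begin{LMA}\label{cores}
For every $H\subseteq V$ and $L=V\setminus H$, there is a family of disjoint cores with the following property. Suppose that $\emptyset\ne Y\subseteq L$ has no pendant vertex, $|N(Y)\cap L|\le\kappa$ and $N[Y]\ne V$. Then $X\subseteq N[Y]$ for some core $X$ of the family.
\end{LMA}
\begin{proof}
Write $\partial X=N(X)\cap L$. Consider the inclusion-minimal nonempty sets $X\subseteq L$ with $|\partial X|\le2\kappa$, and take a maximal disjoint family $\mathcal M$ of them. Our family consists of the members of $\mathcal M$ that admit a list of pairs making them cores.

The set $Y$ contains one of the minimal sets, so it meets some $X\in\mathcal M$. Let $X'=X\cap Y$ and $X''=X\setminus N[Y]$. Then
\[
\partial X'\subseteq(\partial X\cap Y)\cup\partial Y,\qquad\partial X''\subseteq(\partial X\setminus Y)\cup\partial Y.
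\]
Hence $|\partial X'|+|\partial X''|\le4\kappa$. If $X''\neq\emptyset$, one of these two sets contradicts the minimality of $X$. So $X\subseteq N[Y]$.

It remains to find the pairs. No vertex of $X'$ is pendant, so each has more than $2\kappa$ neighbors in $X$. Thus $|X'|>\kappa\ge k/d$. Suppose there are no $k-3\kappa$ edges from $X'$ to $H$ that use each vertex of $H$ at most once and each vertex of $X'$ at most $d$ times. By K\H{o}nig's theorem, all edges between $X'$ and $H$ are covered by sets $X_0\subseteq X'$ and $H'\subseteq H$ with $d|X_0|+|H'|<k-3\kappa$. Then $X'\setminus X_0$ is nonempty, and its neighborhood lies in $X_0\cup H'\cup\partial X'$. This set has fewer than $k$ vertices. Since $N[X'\setminus X_0]\subseteq N[Y]\ne V$, this contradicts $k$-connectivity.
\end{proof}

\begin{LMA}\label{stars}
Let $D$ be a dominating set, let $L\subseteq V$, and let $\mathcal E$ be a multiset of sets of terminals, of which $e(U)$ cross $U$. There is a rooted spanning forest of $G[L\setminus D]$ with the following property. If $e+c_L\ge\lambda$ on all sides separating two given terminals, then each such side $U$ is crossed by at least $\lambda-e(U)$ stars.
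\end{LMA}
\begin{proof}
Contract the terminals in $G[D\cup L]$. For each member of $\mathcal E$, add a non-terminal adjacent to its elements. By Menger's theorem, the two terminals have element connectivity at least $\lambda$.

Apply (T1) until no two non-terminals are adjacent. This partitions $L\setminus D$ into connected sets, in a way that does not depend on the two terminals. At least $\lambda-e(U)$ of these sets are adjacent to terminals both inside and outside $U$. Take a rooted spanning tree of each set. The links of its stars connect all terminals adjacent to the set, so one of its stars crosses $U$.
\end{proof}

The next two lemmas are used to count sides.

\begin{LMA}\label{gh}
Let $\phi\ge0$ be symmetric and submodular. If $\cP(\phi,\lambda)$ has $p\ge2$ parts, then $p\le2g(\phi,2\lambda)$.
\end{LMA}
\begin{proof}
In the tree of (T2), contract every edge whose side has $\phi\ge\lambda$. The nodes of the resulting tree are the parts. At least half of them have degree at most two. The complement of such a part is a union of at most two sides with $\phi<\lambda$. So the part has $\phi<2\lambda$.
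\end{proof}

\begin{LMA}\label{thin}
Let a hypergraph on $p$ nodes have edge weights $\mu_e$. Keep each edge independently with probability $p_e$ and give it a new weight $\mu'_e$, where
\begin{equation}\label{cond}
1-p_e+p_e\exp(-\mu'_e)\le\exp(-\mu_e).
\end{equation}
Let $\mu(U)$ and $\mu'(U)$ be the total weights crossing $U$ before and after. Then
\[
\E\,g(\mu',\Lambda/4)\le2e^{\Lambda/4}g(\mu,\Lambda)+2pe^{-\Lambda/4}.
\]
\end{LMA}
\begin{proof}
Delete each kept edge independently with probability $\exp(-\mu'_e)$, and let $a$ be the number of components that remain. By \eqref{cond}, each edge survives with probability at least $1-\exp(-\mu_e)$. So $\E a$ is at most the expected number of components at time $1$ when each edge arrives at rate $\mu_e$.

Write $g=g(\mu,\Lambda)$. When this process has $x\ge2$ components, at least $x-g$ of them have $\mu\ge\Lambda$. An edge meeting $r\ge2$ components reduces their number by $r-1\ge r/2$. Hence $\frac{d}{d\tau}\E(x-1)\le-\frac\Lambda2\E(x-1-g)$ at each time $\tau$, and $\E(a-1)\le g+pe^{-\Lambda/2}$.

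Conversely, fix the kept edges and take $g(\mu',\Lambda/4)$ disjoint sides with $\mu'<\Lambda/4$. Each loses all its crossing edges with probability at least $e^{-\Lambda/4}$. If $s$ of them do, then $a-1\ge s/2$. Comparing the two bounds proves the lemma.
\end{proof}

Condition \eqref{cond} holds in each of the following cases:
\begin{itemize}
\item[(i)] $\mu'_e\le1$ and $\mu_e\le p_e\mu'_e/2$;
\item[(ii)] $p_e=1$ and $\mu'_e=\mu_e$;
\item[(iii)] $1-p_e\le\exp(-\mu_e)/2$ and $\mu'_e=\mu_e+1$.
\end{itemize}
We always apply the lemma twice in succession, starting from $g(\mu,\Lambda)=0$. Between the applications we replace the hypergraph by one in which no side is lighter. The expected maximum number of disjoint sides of final weight less than $\Lambda/16$ is then at most
\begin{equation}\label{twice}
2e^{\Lambda/16}\cdot2pe^{-\Lambda/4}+2pe^{-\Lambda/16}\le6pe^{-\Lambda/16}.
\end{equation}

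We now study a single class. Since tickets are fresh, it draws each vertex that it applies for in round $r$ with probability $1/n_r$, independently of the coins and its earlier draws. In particular, vertices enter $A$ independently, and
\begin{equation}\label{main}
\Pr[v\in A]\ge\frac{(1-\eps)(b_v+\eps)}{(1+2\eps)t}\ge(1+7\eps)(b_v+\eps)\frac{\ell}{k}.
\end{equation}
Hence, given $\theta$,
\begin{equation}\label{miss}
\text{any $(1-\eps)k$ vertices of $H_j$ miss $A$ with probability at most $n^{-\beta_j-\eps}$.}
\end{equation}

We reveal the received vertices and the active centers in the order of the routine. We reveal all coins~$0$ at Step~3 and all coins~$3$ just after round~$2$. Each question concerns one vertex, so the vertices remain independent given the answers. For a vertex not yet received, the conditional probabilities satisfy the following.
\begin{itemize}
\item[(P1)] An application in round $1$, $2$ or $4$ succeeds with probability at least $\alpha/(2t^*)$, $\alpha/(2t)$ or $\eta/(2t^*)$, respectively.
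\item[(P2)] When coin $3$ is revealed, it is on with probability at least $\alpha$.
\item[(P3)] At the end, the vertex is free with probability at least $\eta$. This probability is at least $1-4\alpha$ if coin $0$ is off, and at least $1-2\eta$ if coin $3$ is on.
\end{itemize}
For (P1), (P2) and the first claim of (P3), consider the events of having the right type and being drawn, of coin $3$ being on, and of coin $5$ being on. Each implies that the vertex was not received earlier, and is independent of the coins revealed earlier. So conditioning only increases its probability. In the last two claims, failure requires one of the coins $1,2,4$, or coin $4$ respectively, to be on. The condition of not being received has probability at least $3/4$ given coins $0$ and $3$. This proves (P3).

\begin{LMA}\label{count}
For $0\le j\le R$, we have $\E[\,|\cP_j|-1\mid\theta\,]\le n^{1-\beta_j-4\gamma}$, where the quantity is taken to be $0$ if the class aborts.
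\end{LMA}
\begin{proof}
Fix $\theta$ and $j$, and write $\beta=\beta_j$, $H=H_j$ and $L=L_j$. Call a pendant vertex {\em bad} if it has no neighbor in $A\cap H$. For a core, let $M$ count the distinct vertices $y$ that have coin $0$ off and occur in one of its pairs $(y,z)$ with $z\in A$. Call the core {\em bad} if $M<m_1$. We claim that, if the class does not abort,
\begin{equation}\label{loose}
g(\phi_j,\kappa)\le|D\cap H|+\#\{\text{bad pendant vertices}\}+\#\{\text{bad cores}\}.
\end{equation}

Let $U$ be a side with $\phi_j(U)<\kappa$ whose terminals contain no vertex of $H$. Take a set $Z\subseteq L\setminus D$ of fewer than $\kappa$ vertices that separates $U$ from the other terminals in $G[D\cup L]$. Let $Y$ be the set reachable from $U$ in $G[D\cup L]-Z$. Then $Y\subseteq L$, $N(Y)\cap L\subseteq Z$, $N(Y)\cap D=\emptyset$ and $N[Y]\ne V$. Each vertex of $Y$ has a neighbor in $D$, and all such neighbors lie in terminals of $U$. So disjoint sides give disjoint sets $Y$, and any pendant vertex of $Y$ is bad.

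If $Y$ has no pendant vertex, Lemma~\ref{cores} gives a core $X\subseteq Y\cup Z$. More than half of $X$ lies in $Y$, so disjoint sides give distinct cores. Each vertex counted by $M$ has a first link containing a terminal that meets $H$ and a terminal that meets $X\cap D\subseteq Y$. This link crosses $U$. Since $q_1e_1(U)<\kappa$, the core is bad. This proves \eqref{loose}.

We bound the three terms in expectation. Since $|H|\le kn^{1-\beta}$, we have $\E|D\cap H|\le2|H|/t^*=O(\ell n^{1-\beta})$. By \eqref{miss}, the expected number of bad pendant vertices is at most $n^{1-\beta}$.

For a core $X$, let $\bar b\le\beta$ be the average of $b_y$ over its pairs. The variable $M$ is a sum of independent indicators. Coin $0$ of $y$ is off with probability $(1+\eps-b_y)/(1+2\eps)$. Since $d\ell/k$ is tiny, \eqref{main} gives
\[
\E M\ge\frac{(1-\eps/2)(1-\eps)(1+7\eps)}{1+2\eps}(\beta+\eps)(1+\eps-\bar b)\,\ell\ge(1+3\eps)(\beta-\bar b+\eps)\,\ell.
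\]
The last step uses
\[
(\beta+\eps)(1+\eps-\bar b)-(\beta-\bar b+\eps)=\bar b(1-\beta)+\eps(\beta-\bar b)+\eps^2\ge0.
\]
Therefore
\[
\Pr[M<m_1]\le\eps^{-m_1}\E\,\eps^M\le n^{\eps/4}e^{-(1-\eps)\E M}\le n^{\bar b-\beta}.
\]
By convexity, $n^{\bar b}\le(2d/k)\sum_{y\in X}w_y$. The cores are disjoint, so the expected number of bad cores is at most $2dn^{1-\beta}$. Altogether, $\E\,g(\phi_j,\kappa)=O(\ell n^{1-\beta})$.

Now condition on everything up to Step~3, and contract the parts of $\cP'=\cP(\phi_j,\kappa/2)$. Every side has $c_V\ge k$, so it is crossed by at least $k$ stars of Step~4. We apply \eqref{twice} with $\Lambda=\alpha^2\ell/8$, using case (i) both times.
\begin{itemize}
\item Give each star weight $\Lambda/k$. Keep it, with new weight $\alpha/2$, if its center is received. This is allowed by (P1).
\item Replace the kept stars by their links, each of weight $\alpha/2$. Keep the retained links, with new weight $1$. This is allowed by (P2), because a vertex that has not been received carries at most one of these links.
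\end{itemize}
So the expected maximum number of disjoint sides that respect $\cP'$ and have $e_2<m_2$ is at most $6|\cP'|e^{-m_2}\le6|\cP'|n^{-5\gamma}$. It is $0$ if $|\cP'|=1$.

Every side with $\psi_j<\kappa/2$ respects $\cP'$ and has $e_2<m_2$. Two applications of Lemma~\ref{gh} now give
\[
\E(|\cP_j|-1)\le2\,\E\,g(\psi_j,\kappa/2)\le24n^{-5\gamma}\,\E\,g(\phi_j,\kappa)\le n^{1-\beta-4\gamma}.\qedhere
\]
\end{proof}

\begin{LMA}\label{price}
There is a price vector for which a given class requests any given vertex with probability at most $n^{-\gamma}$.
\end{LMA}
\begin{proof}
Let $r_v=r_v(w)$ be the probability that the class requests $v$. Fix $\theta$ for the following estimates.

A vertex lies in at most $R$ cores. Each core has at most $k$ pairs $(y,z)$. For each pair, $z\in A$ with probability at most $1/t$. Independently, by \eqref{main}, $y$ has no neighbor in $A\cap X$ with probability at most $n^{-\eps^2/3}$. So a given vertex lies in a bundle (b) with probability at most $R(k/t)n^{-\eps^2/3}\le n^{-3\gamma}$.

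Let $N_j$ be $|\cP_j|-1$ plus the number of bundles (a) of index $j$. By Lemma~\ref{count} and \eqref{miss}, $\E N_j\le2n^{1-\beta_j-4\gamma}$. The corresponding requests concern at most $\kappa N_j$ vertices. These lie in $L_{j+1}$, so each has price at most $n^{\beta_j+\gamma}$. Summing over $j$ and averaging over $\theta$, we obtain
\begin{equation}\label{cost}
\sum_vw_vr_v\le2(R+1)\kappa n^{1-3\gamma}+kn^{1-3\gamma}\le kn^{1-2\gamma}.
\end{equation}
If $w_v=n$, then $v\in L_{j+1}$ only for $j=R$. Since $\beta_R>1-\gamma$, in this case
\begin{equation}\label{top}
r_v\le\E N_R+n^{-3\gamma}\le n^{-\gamma}.
\end{equation}

The function $r_v(w)$ is continuous. Indeed, for fixed sets $H_j$ the probability is a polynomial in the $b_u$, and the distribution of $(H_j)_j$ is continuous in $w$ because $\theta$ is uniform. Define
\[
F(w)_v=\min\{n,\;1+n^\gamma r_v(w)\,w_v\}.
\]
By \eqref{cost}, $F$ maps the compact convex set of price vectors into itself. By Brouwer's theorem it has a fixed point $w$. If $w_v<n$, then $w_v=1+n^\gamma r_vw_v$, so $r_v<n^{-\gamma}$. If $w_v=n$, then \eqref{top} applies.
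\end{proof}

From now on the routine uses this price vector.

\begin{LMA}\label{share}
With probability $1-o(1)$, no class aborts and no overflow occurs. In that case (R1) holds.
\end{LMA}
\begin{proof}
By (P1), a bundle misses $D$ with probability at most $\exp(-\kappa\alpha/(2t^*))\le n^{-5}$. There are at most $n^3$ bundles in all classes together, so aborts have probability $o(1)$.

For overflows, fix $v$. Let $\pi$ be the distribution of all coins. Let $\rho(\omega)$ be the probability that a given class requests $v$ when the coins are $\omega$, and let $B=\{\omega:\rho(\omega)>\delta/8\}$. We first show that $\pi(B)\le n^{-3}$. We may assume $\pi(B)>0$. Let $\nu=\pi(\cdot\mid B)$, so that $\KL(\nu\|\pi)=\ln(1/\pi(B))$.

The requests of a class are determined by $\theta$ and a transcript with three stages. In each stage the class makes its draws and then sees the coins of certain vertices:
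\begin{itemize}
\item in round $0$, the drawn vertices and every $y$ in a pair $(y,z)$ with $z$ drawn;
\item in round $1$, the drawn vertices;
\item in round $2$, the drawn vertices and their children in the forest of Step~4.
\end{itemize}
Given the earlier transcript, the set seen in a stage is independent of the coins. It contains each vertex with probability at most $(1+dR)/t^*$. Also given the earlier transcript, $\pi$ is still a product measure. By the chain rule, the expected relative entropy of the two conditioned measures is at most $\KL(\nu\|\pi)$.

So by (T5) and the chain rule, the relative entropy of the transcript under $\nu$ with respect to $\pi$ is at most $3(1+dR)\KL(\nu\|\pi)/t^*$. On the other hand, $v$ is requested with probability more than $\delta/8$ under $\nu$ and at most $n^{-\gamma}$ under $\pi$. Hence this relative entropy is at least $\delta\gamma\ell/8-1$. As $t^*$ is large, $\pi(B)\le n^{-3}$.

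Now fix $\omega\notin B$. Let $f_i=2$ if class $i$ requests $v$, and $f_i=1$ otherwise. Then $f_i$ depends only on the private $\theta$ of class $i$ and its own draws in rounds $0,1,2$.

A ticket can be generated as $\sigma^{-1}(1)$ for a uniformly random permutation $\sigma$, and the applicants have distinct numbers. So by (T4), averaging a product of nonnegative functions of the separate classes' draws over one ticket gives at most the product of their $L^2$ norms. The same holds for independent private randomness. Each such norm again depends only on the history of its own class. Applying this to one ticket at a time, from the last round to the first, gives
\[
\E\prod_if_i\le\prod_i(\E f_i^2)^{1/2}\le(1+3\delta/8)^{t/2}.
\]
Thus more than $\delta t$ classes request $v$ with probability at most
\[
2^{-\delta t}e^{3\delta t/16}\le e^{-\delta t/2}\le n^{-3}.
\]
This is where we use $k\ge C\ell^2$. A union bound over $v$ excludes overflows.

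Without an overflow, each vertex is received by at most one class. Without an abort, each $S$ is dominating.
\end{proof}

\begin{LMA}\label{conn}
There is a constant $\xi>0$ such that, with probability $1-o(1)$, every class that does not abort satisfies (R2) with $m=\xi\ell$.
\end{LMA}
\begin{proof}
Fix a class and condition on everything up to its requests in Step~5. For a side $U$ of $T$, let $s(U)$ count the centers that have a selected star crossing $U$. We claim that
\begin{equation}\label{cut}
q_1e_1(U)+q_2e_2(U)+s(U)\ge\kappa/4.
\end{equation}
If $U$ does not respect $\cP_0$, then $\psi_0(U)\ge\kappa/4$. This gives \eqref{cut} because $c_{L_0}=0$.

Otherwise, take the largest $j$ such that $U$ respects $\cP_j$. We have $j\le R$, since $c_V\ge k$ makes $\cP_{R+1}$ a single part. The side $U$ separates two terminals in one part of $\cP_{j+1}$. By Lemma~\ref{stars}, at least $\kappa/4-q_1e_1(U)-q_2e_2(U)$ stars of the $j$th forest cross $U$. Each of the $\kappa$ selections contains a star crossing $U$, unless all such stars were already selected. This proves \eqref{cut}.

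We apply \eqref{twice} with $\Lambda=48\ell$. The initial hypergraph has the following edges:
\begin{itemize}
\item the first links, of weight $\mu_1=4\Lambda q_1/\kappa=O(\eps^{-2})$;
\item the second links, of weight $\mu_2=4\Lambda q_2/\kappa=O(\alpha^{-2})$;
\item for each center, the union of its selected stars, of weight $4\Lambda/\kappa$.
\end{itemize}
By \eqref{cut}, every side has weight at least $\Lambda$.

In the first application, keep all links, by case (ii). Keep the union at a center if that center is active, with new weight $\mu_3=\eta/(2R+4)$. Case (i) applies by (P1), since $16\Lambda t^*/\kappa=O(\delta/\eps)\le\eta\mu_3$.

Next replace each kept union by its links, each of weight $\mu_3$. For each vertex $y$, merge all links at $y$ into one edge and add their weights. No side becomes lighter. A vertex carries at most one first link, two second links and $R+2$ third links.

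In the second application, keep the edge at $y$ if $y$ has been received by this class or is free. These events are independent, and \eqref{cond} can be satisfied in every case by (P3).
\begin{itemize}
\item If $y$ has been received, use (ii).
\item Otherwise, if $y$ has a second link, its coin $3$ is on. The weight is at most $\mu_1+2\mu_2+1$ and the edge is lost with probability at most $2\eta$. Use (iii).
\item Otherwise, if $y$ has a first link, its coin $0$ is off. The weight is at most $\mu_1+1$ and the edge is lost with probability at most $4\alpha$. Use (iii).
\item Otherwise, the weight is at most $\eta/2$ and the edge is kept with probability at least $\eta$. Use (i) with new weight $1$.
\end{itemize}
All new weights are at most a constant $K$. By \eqref{twice}, with probability at least $1-6n^{-2}$, every side of $T$ is crossed by at least $3\ell/K$ kept edges.

Every component of $G[S]$ contains a terminal, because $D$ is dominating. So a side of $\Gamma$ defines a side of $T$, and no edge at a received vertex crosses it. Hence it is crossed by the edges at $3\ell/K$ or more free vertices. Each of these vertices labels a crossing edge of $\Gamma$, and no class receives a free vertex. Take $\xi=3/K$ and a union bound over the $t\le n$ classes.
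\end{proof}

\begin{LMA}\label{load}
With probability $1-o(1)$, (R3) holds with $m=\xi\ell$.
\end{LMA}
\begin{proof}
Fix $y$. Before round $0$, $2$ or $4$, each class has at most $dR+R+1$ {\em partners} of $y$. In round $0$ these are the vertices $z$ in its pairs $(y,z)$. In rounds $2$ and $4$ they are the parents of $y$ in its forests. If $y$ is free, a link at $y$ arises only when the class draws a partner in that round. Each such draw adds at most $2R$ terminals to the links at $y$.

Given the past, the total number of these draws in a round is a sum of independent indicators, one for each ticket and one for each overflow. Its mean is at most the constant $a=(dR+R+1)t/t^*$. It exceeds $x=\ell/\sqrt{\ln\ell}$ with probability at most $(ea/x)^x\le n^{-3}$. So with probability $1-o(1)$, every vertex labels at most $6Rx\le\xi\ell/2$ edges.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lower}]
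By Lemmas~\ref{share}, \ref{conn} and~\ref{load}, the routine outputs a $\xi\ell$-regular family of size $t$ with positive probability. Apply Lemma~\ref{exchange}.
\end{proof}

\end{document}
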